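\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbRP}{\mathbb{RP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\adj}{adj}

\title{Positive Hausdorff measure of dominated planar\\ self-affine sets: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\frenchspacing
\maketitle

\begin{abstract}
We give a short proof of B\'ar\'any's characterisation of the dominated planar self-affine sets which have positive Hausdorff measure at an affinity dimension larger than one. The characterisation is in terms of the slices in Furstenberg directions and of a mass distribution bound for the K\"aenm\"aki measure. Our proof needs no transfer operator and no ergodic theory. It rests on the subadditivity of the Hausdorff content and on an estimate for the measure of rectangles. It also shows that the quantities in the characterisation are comparable, uniformly in the translation vectors.
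\end{abstract}

\section{Introduction}

Consider an iterated function system (IFS) $\Phi=\{f_i(x)=A_ix+t_i\}_{i\in\cA}$ on $\bbR^2$, where $\cA$ is finite and the matrices $A_i$ are invertible with $\|A_i\|<1$. Its attractor, called a \textit{self-affine set}, is the only non-empty compact set $X$ with $X=\bigcup_{i\in\cA}f_i(X)$; see Hutchinson \cite{Hutchinson}. Writing $|U|$ for the diameter of $U$, put
$$
\cH^s_\delta(F)=\inf\Big\{\sum_j|U_j|^s:F\subseteq\bigcup_jU_j,\ |U_j|<\delta\Big\},\qquad 0<\delta\leq\infty.
$$
Then $\cH^s_\infty$ is the Hausdorff content and $\cH^s=\sup_{\delta}\cH^s_\delta$ is the Hausdorff measure.

For self-similar sets, the Hausdorff measure at the similarity dimension is positive exactly when the open set condition holds, by Hutchinson \cite{Hutchinson}, Bandt and Graf \cite{BandtGraf} and Schief \cite{Schief}. For self-affine sets, the natural exponent is the \textit{affinity dimension} of Falconer \cite{Falconer},
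$$
s_0=\inf\Big\{s>0:\sum_{n\geq1}\sum_{i_1,\ldots,i_n\in\cA}\varphi^s(A_{i_1}\cdots A_{i_n})<\infty\Big\}.
$$
Here $\varphi^s$ is the singular value function. If $\alpha_1(A)\geq\alpha_2(A)$ are the singular values of $A$, then $\varphi^s(A)$ equals $\alpha_1(A)^s$ for $s\leq1$, $\alpha_1(A)\alpha_2(A)^{s-1}$ for $1\leq s\leq2$, and $|\det A|^{s/2}$ for $s\geq2$.

The Hausdorff dimension of $X$ is now known to be $s_0$ for large classes of systems, see B\'ar\'any, Hochman and Rapaport \cite{BHR}, but much less is known about $\cH^{s_0}(X)$. For certain diagonal systems, its positivity was related to the boundedness of the density of a projected measure by Przytycki and Urba\'nski \cite{PU} and Shmerkin \cite{Shmerkin}, and Kempton \cite{Kempton} related this boundedness to the Hausdorff measure of slices. B\'ar\'any, K\"aenm\"aki and Yu \cite{BKY} treated dominated systems with $s_0\leq1$, and B\'ar\'any \cite{Barany} characterised $\cH^{s_0}(X)>0$ for all dominated systems with $1<s_0\leq2$. The purpose of this paper is to give a simpler proof of the last result.

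\subsection{Main results}

Let $\Sigma=\cA^\bbN$, and let $\Sigma_*$ be the set of finite words, including the empty one. For $w=(i_1,\ldots,i_n)\in\Sigma_*$ we write $|w|=n$, $f_w=f_{i_1}\circ\cdots\circ f_{i_n}$ and $A_w=A_{i_1}\cdots A_{i_n}$, and $A_w^*$ stands for the transpose of $A_w$. For $E\subseteq\Sigma$ let $wE=\{w\omega:\omega\in E\}$. The sets $[w]=w\Sigma$ are the cylinders. The natural projection $\pi\colon\Sigma\to X$, $\pi(i_1,i_2,\ldots)=\lim_nf_{i_1}\circ\cdots\circ f_{i_n}(0)$, is continuous and onto, and $\pi(w\omega)=f_w(\pi(\omega))$.

The IFS is \textit{dominated} if, for some $C>0$ and $\tau\in(0,1)$,
\begin{equation}\label{eq:dom}
\alpha_2(A_w)\leq C\tau^{|w|}\alpha_1(A_w)\qquad(w\in\Sigma_*).
\end{equation}
Two standard facts about dominated systems are needed to state the theorem. First, by Bochi and Gourmelon \cite{BG}, there is a non-empty finite union of closed intervals $\cC\subsetneq\bbRP^1$ whose interior contains $A_i^*\cC$ for all $i\in\cA$. We fix such a \textit{multicone}. The \textit{Furstenberg directions} form the non-empty compact set
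$$
X_F=\bigcap_{n\geq0}\bigcup_{|w|=n}A_w^*\cC.
$$
Second, by K\"aenm\"aki \cite{Kaenmaki} and B\'ar\'any, K\"aenm\"aki and Morris \cite{BKM}, there is a unique shift-invariant ergodic probability measure $\mu_K$ on $\Sigma$, the \textit{K\"aenm\"aki measure}, such that for some $K\geq1$
\begin{equation}\label{eq:gibbs}
K^{-1}\varphi^{s_0}(A_w)\leq\mu_K([w])\leq K\varphi^{s_0}(A_w)\qquad(w\in\Sigma_*).
\end{equation}

Let $\proj_V$ be the orthogonal projection to the line $V\in\bbRP^1$, let $\lambda_V$ be the length measure on $V$, and let $B(x,r)$ be the closed ball with centre $x$ and radius $r$. Set
$$
h(V)=\int\cH^{s_0-1}_\infty\big(X\cap\proj_V^{-1}(t)\big)\,d\lambda_V(t)
\qquad\text{and}\qquad
D=\sup_{x\in X,\ r>0}\frac{\pi_*\mu_K(B(x,r))}{r^{s_0}}\in(0,\infty].
$$

\begin{theorem}[B\'ar\'any {\cite[Theorem~1.1]{Barany}}]\label{thm:main}
For a dominated planar IFS of affinities with $s_0\in(1,2]$, each of the following conditions implies the other three:
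\begin{enumerate}[(a)]
\item $\cH^{s_0}(X)>0$;
\item $h(V)>0$ for some $V\in X_F$;
\item $\inf_{V\in X_F}h(V)>0$;
\item $D<\infty$, that is, for some $C>0$ we have $\pi_*\mu_K(B(x,r))\leq Cr^{s_0}$ whenever $x\in X$ and $r>0$.
\end{enumerate}
\end{theorem}

No separation condition is assumed. We prove the theorem in the following quantitative form, where $1/\infty=0$.

\begin{theorem}\label{thm:quant}
In the setting of Theorem~\ref{thm:main}, there is a constant $C>0$, independent of the translations $t_i$, such that for every $V\in X_F$
$$
\cH^{s_0}(X)\leq\frac{C}{D}\leq C^2h(V)\leq C^2\cH^{s_0}_\infty(X)\leq C^2\cH^{s_0}(X).
$$
\end{theorem}

The proof in \cite{Barany} runs in the order (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d). The first step is a covering construction based on Besicovitch's theorem. The second uses Ruelle's Perron--Frobenius theorem to identify $h$ with an eigenfunction of a transfer operator. The third shows that content and measure agree on almost every slice, and represents $\pi_*\mu_K$ as an average of Hausdorff measures of slices. These identities are of independent interest, and we do not recover them.

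We go round the cycle in the opposite direction, (a)$\Rightarrow$(d)$\Rightarrow$(c)$\Rightarrow$(b)$\Rightarrow$(a), and then none of these tools is needed. For (a)$\Rightarrow$(d), we look at the largest ratio of content to measure among the cylinders. A ball of very large mass, copied into each cylinder, would make all these ratios smaller than their supremum by a definite amount. For (d)$\Rightarrow$(c), we use the maps $f_w$ to turn the bound for balls into a bound for thin rectangles, and let their width tend to zero. The last two implications are immediate from Marstrand's slicing inequality.

Copying a heavy ball to all locations in order to improve a cover is a known idea in the conformal setting. The closest instance we know is the proof of \cite[Theorem~2.1]{AKT} by Angelevska, K\"aenm\"aki and Troscheit; see also Bandt and Graf \cite{BandtGraf} and Farkas and Fraser \cite{FF}. Likewise, the comparison of $\cH^{s_0}(X)$ with $1/D$ is an affine counterpart of the maximal density formula for self-similar sets, see Ayer and Strichartz \cite{AS}. Our contribution is the pair of arguments in Section~\ref{sec:proof}. The facts in Section~\ref{sec:prelim} are standard, and we prove them so that nothing about $\Phi$ is used beyond \eqref{eq:dom}, \eqref{eq:gibbs} and the multicone.

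\section{Preliminaries}\label{sec:prelim}

From now on $\Phi$ is dominated, and we abbreviate
$$
s=s_0\in(1,2],\qquad\mu=\mu_K,\qquad\nu=\pi_*\mu_K.
$$
The constants $c,\gamma,C_0,C_1$ below do not depend on the translations.

\subsection{Consequences of domination}

The compact set $\cC_1=\bigcup_{i\in\cA}A_i^*\cC$ lies in the interior of $\cC$, and every $A_w^*$ maps it into itself. The first lemma can be found in Bochi and Morris \cite[Lemma~2.2]{BM}.

\begin{lemma}\label{lem:cone}
There is $c\in(0,1]$ such that $\|A_w^*e\|\geq c\|A_w\|$ for every $w\in\Sigma_*$ and every unit vector $e$ spanning a line of $\cC_1$.
\end{lemma}

\begin{proof}
Otherwise, by compactness, a sequence $M_n=A_{w_n}^*/\|A_{w_n}\|$ converges to a rank one matrix $M$ with $\ker M\in\cC_1$. Choose a line $W\notin\cC$ different from the image of $M$. The adjugate $\adj(M)$ has kernel $M\bbR^2$ and image $\ker M$, so $M_n^{-1}W=\adj(M_n)W\to\ker M$. Hence $M_n^{-1}W\in\cC$ for large $n$. This gives $W\in M_n\cC\subseteq\cC$, a contradiction.
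\end{proof}

\begin{lemma}\label{lem:dom}
\begin{enumerate}[(i)]
\item There is $\gamma>0$ such that $\mu(wE)\geq\gamma\mu([w])\mu(E)$ for every $w\in\Sigma_*$ and every closed $E\subseteq\Sigma$.
\item For every $V\in X_F$ and $n\geq1$ there is a word $w$ of length $n$ with $\|A_w|V^\perp\|\leq c^{-1}\alpha_2(A_w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) With $e$ as in Lemma~\ref{lem:cone}, we have $\|A_{wu}\|\geq\|A_u^*A_w^*e\|\geq c^2\|A_w\|\|A_u\|$ for all words $w,u$. Since $\varphi^s(A)=\|A\|^{2-s}|\det A|^{s-1}$, the claim for $E=[u]$ follows from \eqref{eq:gibbs}, with $\gamma=c^2K^{-3}$. Every closed set is a decreasing intersection of finite disjoint unions of cylinders.

(ii) By the definition of $X_F$, there are $w$ of length $n$ and a unit vector $e$ spanning a line of $\cC_1$ such that $A_w^*e\in V$. Take unit vectors $v\in V$ and $v'\in V^\perp$. Then $\langle A_wv',e\rangle=0$ and $|\langle A_wv,e\rangle|=\|A_w^*e\|$. Computing the area spanned by $A_wv'$ and $A_wv$ as base times height, we get
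\[
\alpha_1(A_w)\alpha_2(A_w)=\|A_wv'\|\,\|A_w^*e\|\geq c\,\alpha_1(A_w)\|A_wv'\|.\qedhere
\]
\end{proof}

\subsection{Hausdorff content of parallelograms and slices}

We recall Falconer's covering estimate \cite{Falconer}. Let $P$ be a parallelogram with side lengths at most $p$ and $q$, where $p\geq q>0$. It can be cut into $\lceil p/q\rceil\leq2p/q$ pieces of diameter at most $2q$, and so
\begin{equation}\label{eq:par}
\cH^s_\infty(P)\leq8pq^{s-1}.
\end{equation}
The ellipse $f_w(B(x,r))$ fits into a rectangle with sides $2r\alpha_1(A_w)$ and $2r\alpha_2(A_w)$. Thus \eqref{eq:par} and \eqref{eq:gibbs} give, with $C_0=32K$,
\begin{equation}\label{eq:ball}
\cH^s_\infty\big(f_w(B(x,r))\big)\leq C_0r^s\mu([w]).
\end{equation}

When a direction $V$ is fixed, we use orthonormal coordinates $(t,y)$ on $\bbR^2=V\times V^\perp$ and write $X_t=\{y:(t,y)\in X\}$, so that $h(V)=\int\cH^{s-1}_\infty(X_t)\,dt$. Since $s>1$ and $X_t$ is compact, $\cH^{s-1}_\infty(X_t)$ is the infimum of $\sum_j|J_j|^{s-1}$ over finite covers of $X_t$ by bounded open intervals $J_j$. For any such cover, the compactness of $X$ gives
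\begin{equation}\label{eq:near}
X_{t'}\subseteq\bigcup_jJ_j\quad\text{for all $t'$ close enough to $t$.}
\end{equation}
In particular, the integrand of $h(V)$ is upper semi-continuous, hence measurable. The next lemma is Marstrand's slicing inequality \cite{Marstrand}, written for contents.

\begin{lemma}\label{lem:marstrand}
For every $V\in\bbRP^1$ we have $h(V)\leq\cH^s_\infty(X)$.
\end{lemma}

\begin{proof}
Let $X\subseteq\bigcup_jU_j$, and let $I_j$ be an interval of length $|U_j|$ containing $\proj_V(U_j)$. Then $\cH^{s-1}_\infty(X_t)\leq\sum_j|U_j|^{s-1}\mathbf{1}_{I_j}(t)$. Integrating, $h(V)\leq\sum_j|U_j|^s$.
\end{proof}

\section{Characterisation of positive measure}\label{sec:proof}

We first pass from the Hausdorff measure to the mass of balls.

\begin{proposition}\label{prop:balls}
We have $\cH^s(X)\leq C_0\gamma^{-1}/D$.
\end{proposition}

\begin{proof}
Define
$$
\kappa=\sup_{w\in\Sigma_*}\frac{\cH^s_\infty(f_w(X))}{\mu([w])}.
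$$
This is finite by \eqref{eq:ball}, because $X$ lies in a ball. An open set $G\subseteq\Sigma$ is a countable disjoint union of cylinders, and $\pi([u])=f_u(X)$, so
\begin{equation}\label{eq:open}
\cH^s_\infty(\pi(G))\leq\kappa\mu(G).
\end{equation}

Fix a ball $B=B(x,r)$ and put $E=\pi^{-1}(B)$. For any word $w$, the set $G=[w]\setminus wE$ is open, and $f_w(X)\subseteq f_w(B)\cup\pi(G)$. By Lemma~\ref{lem:dom}(i), $\mu(G)\leq(1-\gamma\nu(B))\mu([w])$. Hence \eqref{eq:ball} and \eqref{eq:open} yield
$$
\frac{\cH^s_\infty(f_w(X))}{\mu([w])}\leq C_0r^s+\kappa\big(1-\gamma\nu(B)\big).
$$
Take the supremum over $w$ and subtract $\kappa$ from both sides. We obtain $\kappa\gamma\nu(B)\leq C_0r^s$ for every ball, so $\kappa\leq C_0\gamma^{-1}/D$.

It remains to note that $\cH^s(X)\leq\kappa$. Given $\delta>0$, choose $n$ with $|f_w(X)|<\delta$ for all $w$ of length $n$. The set functions $\cH^s_\delta$ and $\cH^s_\infty$ agree on sets of diameter less than $\delta$, so $\cH^s_\delta(X)\leq\sum_{|w|=n}\kappa\mu([w])=\kappa$.
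\end{proof}

Next we pass from balls to rectangles, and from rectangles to slices.

\begin{proposition}\label{prop:slices}
Let $C_1=8K\gamma^{-1}c^{1-s}$. Then $1/D\leq C_1h(V)$ for every $V\in X_F$.
\end{proposition}

\begin{proof}
We may assume that $D<\infty$. A set $U$ meeting $X$ lies in a ball of radius $|U|$ centred in $X$. Therefore $\nu(P)\leq D\,\cH^s_\infty(P)$ for every Borel set $P$.

Use the coordinates $V\times V^\perp$. We claim that for all compact intervals $I,J$ of positive length,
\begin{equation}\label{eq:rect}
\nu(I\times J)\leq C_1D\,|I|\,|J|^{s-1}.
\end{equation}
Write $R=I\times J$, and let $w$ be given by Lemma~\ref{lem:dom}(ii). The parallelogram $f_w(R)$ has side lengths at most
$$
p=|I|\,\alpha_1(A_w)\qquad\text{and}\qquad q=c^{-1}|J|\,\alpha_2(A_w).
$$
By \eqref{eq:dom}, we can take $w$ so long that $p\geq q$. Since $w\pi^{-1}(R)\subseteq\pi^{-1}(f_w(R))$, Lemma~\ref{lem:dom}(i), \eqref{eq:par} and \eqref{eq:gibbs} give
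$$
\gamma\mu([w])\nu(R)\leq\nu(f_w(R))\leq8Dpq^{s-1}\leq8DKc^{1-s}|I|\,|J|^{s-1}\mu([w]).
$$
Dividing by $\gamma\mu([w])$ proves \eqref{eq:rect}.

Now let $F(t)=\nu((-\infty,t]\times\bbR)$. By \eqref{eq:rect}, applied with a fixed $J$ such that $X\subseteq\bbR\times J$, the function $F$ is Lipschitz. Hence $\int F'(t)\,dt=1$. Fix a point $t$ at which $F$ is differentiable, and cover $X_t$ by finitely many bounded open intervals $J_j$. For all small $\delta>0$, \eqref{eq:near} and \eqref{eq:rect} imply
$$
F(t+\delta)-F(t)\leq\sum_j\nu\big([t,t+\delta]\times J_j\big)\leq C_1D\,\delta\sum_j|J_j|^{s-1}.
$$
Divide by $\delta$, let $\delta\to0$, and take the infimum over the covers. This gives $F'(t)\leq C_1D\,\cH^{s-1}_\infty(X_t)$. Integrating in $t$, we get $1\leq C_1Dh(V)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:quant}]
With $C=\max\{C_0\gamma^{-1},C_1\}$, the first three inequalities of Theorem~\ref{thm:quant} are Proposition~\ref{prop:balls}, Proposition~\ref{prop:slices} and Lemma~\ref{lem:marstrand}, and the fourth is trivial. The first inequality gives (a)$\Rightarrow$(d), and the second gives (d)$\Rightarrow$(c). Since $X_F\neq\emptyset$, (c) implies (b). The last two inequalities give (b)$\Rightarrow$(a).
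\end{proof}

We close with two by-products, which play no role in the proof above.

\begin{remark}
If $\cH^s(X)>0$, then \eqref{eq:rect} shows that the projection of $\nu$ to any $V\in X_F$ has a density bounded by $C_1D|X|^{s-1}$. This is \cite[Theorem~1.2(i)]{Barany}. The remaining assertions of \cite[Theorems~1.2 and~1.3]{Barany} are deduced there from this bound and Theorem~\ref{thm:main} by direct covering arguments, so they too can be obtained without the transfer operator.
\end{remark}

\begin{remark}
The equivalence (a)$\Leftrightarrow$(d) extends beyond dominated planar systems. Let $\Phi$ be an IFS of invertible affine contractions of $\bbR^d$ with $0<s=s_0\leq d$, where now $\varphi^s=\alpha_1\cdots\alpha_{k-1}\alpha_k^{s-k+1}$ with $k=\lceil s\rceil$. Suppose that a probability measure $\mu$ satisfies \eqref{eq:gibbs}, and that $\varphi^s$ is quasi-multiplicative: for some finite $\Gamma\subseteq\Sigma_*$ and $c'>0$,
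$$
\max_{z\in\Gamma}\varphi^s(A_{wzu})\geq c'\varphi^s(A_w)\varphi^s(A_u)\qquad(w,u\in\Sigma_*).
$$
Both hypotheses hold, for instance, for every irreducible planar system with $0<s_0<2$; see \cite{Feng,FK}. Covering $f_w(B(x,r))$ by cubes of side $2r\alpha_k(A_w)$ gives \eqref{eq:ball}, with a different $C_0$. As in Lemma~\ref{lem:dom}(i), we get $\sum_{z\in\Gamma}\mu(wzE)\geq c'K^{-3}\mu([w])\mu(E)$ for closed $E$. So for each $w$ and $E$, some $z\in\Gamma$ satisfies $\mu(wzE)\geq\gamma\mu([w])\mu(E)$, where $\gamma=c'K^{-3}/\#\Gamma$. The proof of Proposition~\ref{prop:balls} now applies with $G=[w]\setminus wzE$ and with $f_{wz}(B)$ in place of $f_w(B)$, because $\mu([wz])\leq\mu([w])$. Together with the mass distribution principle, it gives $1/D\leq\cH^s(X)\leq C_0\gamma^{-1}/D$.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{AKT} J.~Angelevska, A.~K\"aenm\"aki, and S.~Troscheit. Self-conformal sets with positive Hausdorff measure. \textit{Bull. Lond. Math. Soc.}, 52:200--223, 2020.

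\bibitem{AS} E.~Ayer and R.~S. Strichartz. Exact Hausdorff measure and intervals of maximum density for Cantor sets. \textit{Trans. Amer. Math. Soc.}, 351:3725--3741, 1999.

\bibitem{BandtGraf} C.~Bandt and S.~Graf. Self-similar sets 7. A characterization of self-similar fractals with positive Hausdorff measure. \textit{Proc. Amer. Math. Soc.}, 114:995--1001, 1992.

\bibitem{Barany} B.~B\'ar\'any. Hausdorff measure of dominated planar self-affine sets with large dimension. arXiv:2504.04525, 2025.

\bibitem{BHR} B.~B\'ar\'any, M.~Hochman, and A.~Rapaport. Hausdorff dimension of planar self-affine sets and measures. \textit{Invent. Math.}, 216:601--659, 2019.

\bibitem{BKM} B.~B\'ar\'any, A.~K\"aenm\"aki, and I.~D. Morris. Domination, almost additivity, and thermodynamic formalism for planar matrix cocycles. \textit{Israel J. Math.}, 239:173--214, 2020.

\bibitem{BKY} B.~B\'ar\'any, A.~K\"aenm\"aki, and H.~Yu. Finer geometry of planar self-affine sets. arXiv:2107.00983.

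\bibitem{BG} J.~Bochi and N.~Gourmelon. Some characterizations of domination. \textit{Math. Z.}, 263:221--231, 2009.

\bibitem{BM} J.~Bochi and I.~D. Morris. Continuity properties of the lower spectral radius. \textit{Proc. Lond. Math. Soc.}, 110:477--509, 2015.

\bibitem{Falconer} K.~J. Falconer. The Hausdorff dimension of self-affine fractals. \textit{Math. Proc. Cambridge Philos. Soc.}, 103:339--350, 1988.

\bibitem{FF} \'A.~Farkas and J.~M. Fraser. On the equality of Hausdorff measure and Hausdorff content. \textit{J. Fractal Geom.}, 2:403--429, 2015.

\bibitem{Feng} D.-J. Feng. Lyapunov exponents for products of matrices and multifractal analysis. Part II: General matrices. \textit{Israel J. Math.}, 170:355--394, 2009.

\bibitem{FK} D.-J. Feng and A.~K\"aenm\"aki. Equilibrium states of the pressure function for products of matrices. \textit{Discrete Contin. Dyn. Syst.}, 30:699--708, 2011.

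\bibitem{Hutchinson} J.~E. Hutchinson. Fractals and self-similarity. \textit{Indiana Univ. Math. J.}, 30:713--747, 1981.

\bibitem{Kaenmaki} A.~K\"aenm\"aki. On natural invariant measures on generalised iterated function systems. \textit{Ann. Acad. Sci. Fenn. Math.}, 29:419--458, 2004.

\bibitem{Kempton} T.~Kempton. Sets of $\beta$-expansions and the Hausdorff measure of slices through fractals. \textit{J. Eur. Math. Soc.}, 18:327--351, 2016.

\bibitem{Marstrand} J.~M. Marstrand. The dimension of Cartesian product sets. \textit{Proc. Cambridge Philos. Soc.}, 50:198--202, 1954.

\bibitem{PU} F.~Przytycki and M.~Urba\'nski. On the Hausdorff dimension of some fractal sets. \textit{Studia Math.}, 93:155--186, 1989.

\bibitem{Schief} A.~Schief. Separation properties for self-similar sets. \textit{Proc. Amer. Math. Soc.}, 122:111--115, 1994.

\bibitem{Shmerkin} P.~Shmerkin. Overlapping self-affine sets. \textit{Indiana Univ. Math. J.}, 55:1291--1331, 2006.

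\end{thebibliography}

\end{document}
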